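\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\SP}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of eigenfunction concentration]{A short proof of eigenfunction concentration for polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polygonal billiards, eigenfunctions, semiclassical measures, flat strips}
\subjclass[2020]{35P20}

\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of Hassell, Hillairet and Marzuola: every neighbourhood of the vertices of a polygon, or of the conical points of a flat surface, carries a fixed fraction of the mass of every eigenfunction. D'Alembert's formula shows that the mass travelling around a flat cylinder cannot have an edge. If the theorem failed, a strip of greatest width would produce such an edge.
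\end{abstract}

\maketitle

\section{Introduction}\label{one}

Consider a bounded connected polygon $B$ in the plane, possibly with polygonal holes and slits, and write $V$ for its set of vertices, ends of slits included. Our purpose is to give a short proof of the following result of Hassell, Hillairet and Marzuola \cite{HHM}.

\begin{thm}\label{ThmPoly}
For each neighbourhood $U$ of $V$ there is $c>0$ such that all Dirichlet and Neumann eigenfunctions $u$ of $B$ satisfy
$$
\int_U|u|^2\geq c\int_B|u|^2 .
$$
\end{thm}

The natural setting is a Euclidean surface with conical singularities (ESCS) $X$, with conical set $P$ and regular part $X_0=X\setminus P$. The main theorem of \cite{HHM} is stated there under a dynamical hypothesis.

\begin{defn}
An open set $U\subset X$ satisfies $(CC)$ if the geodesic orbits that miss $U$ are all non-singular and periodic, and are orbits of finitely many cylinders.
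\end{defn}

A \emph{cylinder} is a local isometry $f:\SP^1_L\times I\to X_0$, where $\SP^1_L=\R/L\mathbb Z$ and $I$ is an open interval. Its orbits are the closed geodesics $f(\cdot,y)$, run in either direction. As in \cite[Section 3]{HHM}, we understand $(CC)$ to include $P\subset U$; Remark~\ref{tips} covers the reading in which it does not.

\begin{thm}\label{ThmMain}
Let $X$ be an orientable ESCS and $U\subset X$ an open set. Suppose that $U$ satisfies $(CC)$, or merely that $U$ is nonempty and contains $P$. Then there is $c>0$ such that
$$
\int_U|u|^2\geq c\int_X|u|^2
$$
whenever $u\in L^2(X)$ solves $\Delta u=\lambda^2u$ on $X_0$ for some $\lambda\geq0$. In particular, this holds for all eigenfunctions of the Friedrichs Laplacian.
\end{thm}

We keep the starting point of \cite{HHM}: a sequence of counterexamples has a semiclassical measure $\mu$ carried by geodesics that miss $U$. The proof in \cite{HHM} continues in three steps. These geodesics are shown to be periodic, by Furstenberg's uniform recurrence theorem as in \cite{GKT}. They are shown to fill finitely many cylinders, by a volume count as in \cite{DG}. Each cylinder is then treated as in \cite{M}, by transplanting to a torus, applying a pseudodifferential cutoff, and invoking the control estimate of \cite{BZ}. The extensions to convex polyhedra in \cite{CGM,QD} follow this plan too. It is observed in \cite{CGM} that finiteness can be replaced by a weaker property, but the dichotomy of \cite{GKT} and a control estimate are still used.

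We replace the three steps by two elementary observations. The first is that the correlation between two cross-sections of a Helmholtz solution on a cylinder solves the one-dimensional wave equation, whatever the frequency. It follows that the mass which $\mu$ gives to the orbits of a cylinder cannot have an edge. The second is that, among the geodesics in $\supp\mu$, one with the widest flat strip on its left is closed and is such an edge. The other geodesics need not be classified or counted. Beyond elliptic regularity, the only result we quote is the existence and invariance of semiclassical measures.

\begin{rem}
Both observations have antecedents. The identity \eqref{par} is the simplest instance of \'Asgeirsson's mean value principle \cite{A}, although we have not seen it used for this problem. Localizing in direction by an operator that commutes with $\Delta$ comes from \cite{M,HHM}. Widening a nearly maximal flat strip by a second strip that crosses it at a small angle is a known way to prove that flat strips close up; see Coud\`ene--Schapira \cite{CS}, who build on unpublished work of Cao and Xavier, and Charitos--Papadoperakis--Tsapogas \cite{CPT}. What we add is to maximize a \emph{one-sided} width over $\supp\mu$. This gives periodicity, isolation in direction and the edge at the same time.
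\end{rem}

Section~\ref{two} fixes notation and derives Theorem~\ref{ThmPoly} from Theorem~\ref{ThmMain}. Section~\ref{three} contains the analysis, and by itself proves Theorem~\ref{ThmMain} under $(CC)$. Section~\ref{four} supplies the edge when $(CC)$ is not assumed.

\section{Flat surfaces, doubling and semiclassical measures}\label{two}

An ESCS is a compact connected surface $X$ without boundary, whose metric is flat off a finite set $P$ and is that of a Euclidean cone near each point of $P$. In Euclidean coordinates, $\Delta=-\partial_x^2-\partial_y^2$ and $D=-i\nabla$. We write $SX_0$ for the unit tangent bundle, identified with the unit cotangent bundle, and $g_t$ for the geodesic flow, which is defined until the geodesic reaches $P$.

We may assume $P\neq\emptyset$. Otherwise $X$ is a flat torus, $U$ is nonempty under either hypothesis, and we put a point of $U$ into $P$. This preserves $(CC)$, because the orbits in a periodic direction that miss this point form a single cylinder.

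Gluing $B$ to its mirror image along corresponding sides gives an orientable ESCS, with $P$ the set of points over $V$. By the reflection principle, the odd extension of a Dirichlet eigenfunction and the even extension of a Neumann eigenfunction solve $\Delta u=\lambda^2u$ on $X_0$. Hence Theorem~\ref{ThmMain} implies Theorem~\ref{ThmPoly}.

We use semiclassical measures in the following standard local form; see \cite[Chapter 5]{Z} or \cite[Section E.3]{DZ}.

\begin{prop}\label{scm}
Let $(u_n)$ be bounded in $L^2(X)$, with $\Delta u_n=\lambda_n^2u_n$ on $X_0$ and $h_n=1/\lambda_n\to0$. After passing to a subsequence, there is a positive Radon measure $\mu$ on $SX_0$ with the following properties.

(i) In any Euclidean chart, for any polynomial $q$ and any continuous compactly supported $\psi$,
$$
\int\psi(z)\,|q(h_nD)u_n|^2\,dz\longrightarrow\int\psi(z)\,|q(\xi)|^2\,d\mu(z,\xi).
$$

(ii) If $v\in\supp\mu$, then $g_tv\in\supp\mu$ whenever it is defined.
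\end{prop}

The references use compactly supported symbols. Polynomials are admissible because interior elliptic estimates bound every $(h_nD)^\gamma u_n$ in $L^2_{\rm loc}(X_0)$.

Let $f:\SP^1_L\times I\to X_0$ be a cylinder. We write its unit vectors as $(x,y,\theta)$, with $\xi=(\cos\theta,\sin\theta)$. Since $df$ is a local diffeomorphism of unit tangent bundles, $\mu$ pulls back to a measure $\mu_f$ whose support is the preimage of $\supp\mu$. By a partition of unity, (i) holds on the whole cylinder for $u_n\circ f$ and $\mu_f$. The mass travelling along the orbits of $f$ is recorded by the measure
$$
m_f(J)=\mu_f\{y\in J,\ \theta=0\},\qquad J\subset I .
$$

\section{Proof of the main theorem}\label{three}

Suppose the theorem is false. Then there are solutions $u_n$ with
$$
\|u_n\|_{L^2(X)}=1,\qquad \|u_n\|_{L^2(U)}\to0 .
$$
Their frequencies $\lambda_n$ tend to infinity. If not, elliptic estimates would make a subsequence converge locally uniformly on $X_0$ to a solution with norm $1$ on the compact set $X\setminus U$ that vanishes on $U\setminus P$. This is impossible, as solutions are real analytic and $X_0$ is connected. Let $\mu$ be given by Proposition~\ref{scm}, and put $K=\supp\mu$.

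\begin{lem}\label{supp}
The set $K$ is nonempty and compact, lies over $X\setminus U$, and is invariant under $g_t$ for all $t\in\R$.
\end{lem}

\begin{proof}
By (i) with $q=1$, the measure $\mu$ vanishes over $U\setminus P$ and has mass $1$ over the compact set $X\setminus U\subset X_0$. By (ii), a geodesic starting in $K$ remains in $K$, so it never reaches $P$.
\end{proof}

The following inequality takes the place of the control estimate. Its constant depends on neither $\lambda$ nor $L$. We write $\|w\|_J$ for the norm in $L^2(\SP^1_L\times J)$.

\begin{lem}\label{strips}
If $\Delta w=\lambda^2w$ on $\SP^1_L\times(-5\delta,5\delta)$, with $\lambda$ real, then
$$
\|w\|_{(-\delta,\delta)}^2\leq3\,\|w\|_{(-5\delta,-\delta)}\,\|w\|_{(-5\delta,5\delta)} .
$$
\end{lem}

\begin{proof}
Put $G(y,y')=\int_{\SP^1_L}w(x,y)\overline{w(x,y')}\,dx$. The equation and an integration by parts in $x$ give
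$$
\partial_y^2G=\int_{\SP^1_L}\Big(\partial_xw(x,y)\,\overline{\partial_xw(x,y')}-\lambda^2w(x,y)\,\overline{w(x,y')}\Big)dx=\partial_{y'}^2G .
$$
By d'Alembert's formula, $G(y,y')=F(y+y')+H(y-y')$. Hence $G(y,y)-G(y-s,y+s)$ does not depend on $y$. Comparing its values at $y$ and $y-s$, we get
\begin{equation}\label{par}
G(y,y)=G(y-s,y+s)+G(y-s,y-s)-G(y-2s,y).
\end{equation}
Take $s=2\delta$ and integrate over $|y|<\delta$. In each term on the right, the first argument lies in $(-5\delta,-\delta)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{noedge}
For any cylinder $f:\SP^1_L\times I\to X_0$, the set $\supp m_f\subset I$ has no smallest element.
\end{prop}

\begin{proof}
Suppose it has one, which we may take to be $0$, and choose $\delta>0$ with $[-5\delta,5\delta]\subset I$. The functions
$$
w_n=\Big(\frac{1+h_nD_x}{2}\Big)^N(u_n\circ f)
$$
solve $\Delta w_n=\lambda_n^2w_n$. Apply Lemma~\ref{strips} to them, and let $n\to\infty$ with $N$ fixed. By (i),
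$$
m_N\big((-\delta,\delta)\big)^2\leq9\,m_N\big([-5\delta,-\delta]\big)\,m_N\big([-5\delta,5\delta]\big),
$$
where
$$
m_N(J)=\int_{y\in J}\Big(\frac{1+\cos\theta}{2}\Big)^{2N}d\mu_f .
$$
Now let $N\to\infty$. By dominated convergence, the same inequality holds for $m_f$. Its right side is then zero, so $m_f((-\delta,\delta))=0$. This contradicts $0\in\supp m_f$.
\end{proof}

To prove Theorem~\ref{ThmMain}, it remains to find one cylinder that violates Proposition~\ref{noedge}.

Under $(CC)$ this is immediate. By Lemma~\ref{supp}, the nonzero measure $\mu$ is carried by the orbits of finitely many cylinders. So $m_f\neq0$ for one of them, suitably oriented. Widen this cylinder downwards until its boundary reaches $P$. The orbits near that boundary meet $U$, so $m_f$ vanishes near $\inf I$, and $\supp m_f$ has a smallest element.

If we know only that $P\subset U$, we take the cylinder that Proposition~\ref{edge} below provides for $K$. The open set $\{|y|<\delta,\ |\theta|<\alpha\}$ meets $\supp\mu_f$, so it has positive measure for every small $\delta>0$. By \eqref{onesided}, all this mass lies on $\{\theta=0,\ y\geq0\}$. Thus $0\in\supp m_f$, and \eqref{onesided} also shows that $m_f$ vanishes on $y<0$. So $0$ is the smallest element of $\supp m_f$. \qed

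\section{An extremal cylinder away from the conic set $P$}\label{four}

This section is purely geometric. We fix an orientation of $X$, and recall that $P\neq\emptyset$.

\begin{prop}\label{edge}
Let $K\subset SX_0$ be nonempty, compact and invariant under the geodesic flow. There are a cylinder $f:\SP^1_L\times(-r,r)\to X_0$ and $\alpha>0$ such that the preimage $K_f$ of $K$ under $df$ contains $(0,0,0)$ and satisfies
\begin{equation}\label{onesided}
(x,y,\theta)\in K_f,\quad|\theta|<\alpha\qquad\Longrightarrow\qquad\theta=0,\quad y\geq0 .
\end{equation}
\end{prop}

We begin with notation. For $v\in SX_0$, identify the oriented tangent plane containing $v$ with $\mathbb C$, so that $v=1$, and write $z=x+iy$. Let $e_v:E(v)\to X_0$ be the exponential map of $X_0$ in this plane. Its domain $E(v)$ consists of the $z$ for which the geodesic with initial velocity $z$ avoids $P$ up to time $1$. By flatness, $e_v$ is a local isometry. Put $v(z,\theta)=(de_v)_z(e^{i\theta})$, so that $g_tv=v(t,0)$. We need three simple facts, in which $\Omega$ and $\Omega_n$ are convex open sets containing $0$.

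\smallskip
(a) \emph{If $z\in\Omega\subset E(v)$ and $w=v(z,\theta)$, then $e^{-i\theta}(\Omega-z)\subset E(w)$, and $e_w(\zeta)=e_v(z+e^{i\theta}\zeta)$ on this set. In particular $d(e_v(z),P)\geq d(z,\partial\Omega)$.} Indeed, $e_v$ maps segments in $\Omega$ to geodesics of $X_0$, and a shortest path to $P$ is a geodesic.

\smallskip
(b) \emph{If $v_n\to v$ in $SX_0$, $\Omega_n\subset E(v_n)$, and each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, then $\Omega\subset E(v)$.} Indeed, (a) and continuity give $d(e_v(z),P)\geq d(z,\partial\Omega)$ on $\Omega\cap E(v)$. So the geodesic corresponding to a segment $[0,z]\subset\Omega$ cannot reach $P$.

\smallskip
(c) \emph{If the geodesic of $v$ stays at distance at least $r$ from $P$, then $\{|y|<r\}\subset E(v)$.} Indeed, the maps $z\mapsto e_{g_tv}(z-t)$ on the discs $|z-t|<r$, $t\in\R$, glue to a local isometry of this strip into $X_0$.

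\smallskip
Let $r>0$ be the distance from $P$ to the projection of $K$. Put $S_b=\{-r<y<b\}$ and
$$
\beta=\sup\{b:\ S_b\subset E(v)\text{ for some }v\in K\}.
$$
Then $\beta\geq r$ by (c), and $\beta\leq2\diam X$ by (a) at $z=ib/2$. By (b) and compactness, the supremum is attained. Fix $v\in K$ with $S_\beta\subset E(v)$. The next lemma says that no geodesic of $K$ passes just to the right of $v$ at a small angle.

\begin{lem}\label{right}
For each $\eta\in(0,r)$ there is $\alpha(\eta)>0$ such that $v(x-i\eta,\theta)\notin K$ for all $x\in\R$ and $|\theta|<\alpha(\eta)$.
\end{lem}

\begin{proof}
Otherwise there are $w_n=v(x_n-i\eta,\theta_n)\in K$ with $\theta_n\to0$, and we may assume $w_n\to w\in K$. By (a), $E(w_n)$ contains the strip $\{\eta-r<y<\beta+\eta\}$ rotated by $-\theta_n$. By (b), $E(w)$ contains this strip itself, and by (c) it also contains $\{|y|<r\}$. Hence $S_{\beta+\eta}\subset E(w)$, contrary to the definition of $\beta$.
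\end{proof}

\begin{proof}[Proof of Proposition~\ref{edge}]
Let $\alpha=\min(\alpha(r/2),1)$. We claim that, for $z\in S_\beta$,
\begin{equation}\label{claim}
v(z,\theta)\in K,\quad|\theta|<\alpha\qquad\Longrightarrow\qquad\theta=0,\quad\operatorname{Im}z\geq0 .
\end{equation}
If $\theta\neq0$, we can follow the geodesic forwards or backwards inside $S_\beta$ to the line $y=-r/2$. Since $K$ is invariant, this contradicts Lemma~\ref{right}. If $\theta=0$ and $\operatorname{Im}z<0$, the lemma with $\eta=-\operatorname{Im}z$ is contradicted directly.

Next we show that $v$ is periodic. The vectors $g_kv$, $k\in\mathbb Z$, lie in the compact set $K$. So for some $j\neq k$ they are close enough that $g_kv=(g_jv)(z,\theta)$ with $|z|<\min(r,1)$ and $|\theta|<\alpha$. By (a), $g_kv=v(j+z,\theta)$, and \eqref{claim} gives $\theta=0$ and $\operatorname{Im}z\geq0$. Exchanging the two vectors, we have $g_jv=v(k-z,0)$, and \eqref{claim} gives $\operatorname{Im}z\leq0$. Thus $z$ is real and $g_kv=g_{j+z}v$. In other words, $g_Lv=v$ with $L=|k-j-z|>0$.

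By (a), $e_v(\zeta+L)=e_v(\zeta)$ on $S_\beta$. So $e_v$ induces a cylinder $f:\SP^1_L\times(-r,r)\to X_0$. The vector $(0,0,0)$ is sent to $v\in K$, and \eqref{onesided} follows from \eqref{claim}.
\end{proof}

\begin{rem}\label{tips}
If conical points are not themselves counted as orbits, $(CC)$ need not imply $P\subset U$. It still implies that every geodesic issuing from $P$ meets $U$. For eigenfunctions of the Friedrichs Laplacian, this case reduces to Theorem~\ref{ThmMain} as follows.

Take normalized real eigenfunctions with $\|u_n\|_{L^2(U)}\to0$. Analyticity and discreteness of the spectrum force $\lambda_n\to\infty$. The support of $\mu$ cannot accumulate at a point $p\in P$. If it did, its geodesics, followed away from $p$, would subconverge to a geodesic issuing from $p$, and so would meet $U$. Let $\rho$ be the distance to $p$. By (i), for small $\eps$, the function $u_n^2+h_n^2|\nabla u_n|^2$ tends to $0$ in $L^1(\{\eps<\rho<2\eps\})$. Rellich's vector field
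$$
2h_n^2(\rho\partial_\rho u_n)\nabla u_n+\big(u_n^2-h_n^2|\nabla u_n|^2\big)\rho\partial_\rho
$$
has divergence $2u_n^2$. As $u_n$ has finite energy, the flux of this field tends to $0$ along some sequence of circles shrinking to $p$. Therefore
$$
2\int_{\rho<s}u_n^2\leq s\int_{\rho=s}\big(u_n^2+h_n^2|\nabla u_n|^2\big).
$$
Averaging over $s\in(\eps,2\eps)$ shows that $u_n\to0$ in $L^2$ on a fixed neighbourhood of $P$. This contradicts Theorem~\ref{ThmMain}.
\end{rem}

\end{document}
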